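\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathbf A}
\newcommand{\K}{\mathbf K}
\newcommand{\M}{\mathbf M}
\newcommand{\Sa}{\mathbf S}
\newcommand{\Fr}{\mathbf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}

\begin{document}

\title[Almost structural completeness without projective unification]{Almost structural completeness without projective unification; a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Almost structural completeness, closure algebras, monadic algebras, unification, Medvedev logic.}
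\subjclass[2020]{03B45, 03G27, 06E25, 08C15.}

\begin{abstract}
A variety is almost structurally complete if it satisfies every admissible quasi-identity with a unifiable premise. Dzik and Stronkowski constructed infinitely many such varieties of closure algebras which are not structurally complete, lack unitary unification, and contain a finitely presented unifiable algebra that embeds into no free algebra. We give a short proof of their theorem under a weaker hypothesis.

Firstly, one substitution shows that almost structural completeness is preserved by joins with varieties of monadic algebras. Secondly, the square of the fork algebra has neither an injective nor a most general unifier in any variety of closure algebras containing it. No description of free algebras is needed.
\end{abstract}

\maketitle

\section{Introduction}

An inference rule is \emph{admissible} in a logic if every substitution which turns its premises into theorems does the same to its conclusion. A logic in which all admissible rules are derivable is \emph{structurally complete} (SC). A rule may be admissible only because no substitution turns its premises into theorems. This happens to
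\[
\Diamond x\wedge\Diamond\neg x\;/\;0
\]
in S5, where the rule is not derivable. If every underivable admissible rule is of this kind, the logic is \emph{almost structurally complete} (ASC). Normal extensions of S4 correspond to varieties of closure algebras, and those of S5 to varieties of monadic algebras. We work with the varieties.

The usual way to establish ASC is through projective unification. The main result of Dzik and Stronkowski \cite[Theorem 8.11]{DS} shows that ASC is strictly weaker. Let $\U$ be an SC variety of closure algebras containing the fork algebra $\K={\sf B}(\two^2\oplus\one)$, for instance the least modal companion of a Levin or Medvedev variety. Let $\W$ be a non-minimal variety of monadic algebras. Their theorem says that $\U\vee\W$ is ASC but not SC, has a finitely presented unifiable algebra which does not embed into its free algebra, and does not have unitary unification. We prove all of this in Theorem~\ref{thm:main}, assuming only that $\U$ is ASC instead of SC.

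The original proof first shows that $\U$ satisfies the McKinsey identity, by means of a splitting theorem. It then decomposes the finitely generated free algebras of $\U\vee\W$ into direct products, using the structure of free monadic algebras. ASC follows from this decomposition, J\'onsson's lemma and a general characterization of ASC quasivarieties. The non-embedding statement also rests on the decomposition.

None of these tools is used here. In the first part (Section~\ref{sec:join}) we check the definition of ASC directly, by substituting $e\wedge t_i$ for $x_i$, where $e$ is an open term which is constant in $\U$. The two choices $e\approx1$ and $e\approx0$ take care of $\U$ and of $\W$ respectively. In the second part (Section~\ref{sec:fork}) both statements on unification follow from one observation about clopen terms. They turn out to depend neither on ASC nor on the join. Section~\ref{sec:examples} verifies directly that the Levin and Medvedev examples satisfy the hypothesis.

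\subsection*{Historical notes}

SC is due to Pogorzelski \cite{Pog71} and ASC to Dzik \cite{Dzi06}. For the general theory of ASC see \cite{DS,MR13,AU24}. We know of no earlier proof of the theorem other than that in \cite{DS}.

Substitutions which keep a variable where the premise holds, and replace it by a constant elsewhere, go back to Prucnal \cite{Pru72}. They give projective unifiers in S5 and in all discriminator varieties \cite{Bur92,Dzi11}. What we add is a guard, taken from an arbitrary identity of $\U$, which switches the substitution off in $\U$. In \cite[Proposition 8.2]{DS} the McKinsey term separates $\U$ from $\W$ in a related way.

That the fork excludes unitary unification was proved by Dzik \cite{Dzi06b}; see also \cite{DD25}. The non-embedding argument of \cite[Lemma 8.10]{DS} also evaluates a clopen element in the fork. It concerns another algebra and only joins of the above form. Our version works inside the free algebra itself, for every variety containing the fork.

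Medvedev logic is SC by a theorem of Prucnal \cite{Pru76}, and Levin logics were treated by Skvortsov \cite{Skv99}. Section~\ref{sec:examples} is their argument, as presented by P\v{r}enosil \cite{Pre24}, rewritten in the modal language. We claim no novelty for it. It replaces the appeal in \cite{DS} to these results and to Rybakov's transfer theorem \cite[Theorem 5.4.7]{Ryb97}.

\section{Concepts from the theory of closure algebras}

A \emph{closure algebra} is a Boolean algebra with an operation $\Diamond$ satisfying $\Diamond0=0$, $\Diamond(a\vee b)=\Diamond a\vee\Diamond b$ and $a\leq\Diamond a=\Diamond\Diamond a$. Put $\Box a=\neg\Diamond\neg a$. An element $a$ is \emph{closed} if $\Diamond a=a$, \emph{open} if $\Box a=a$, and \emph{clopen} if it is both. The algebra is \emph{monadic} if all its open elements are closed. In every nontrivial closure algebra $\{0,1\}$ forms a subalgebra, denoted by $\two$. We write ${\sf V}(\cdot)$ for the generated variety. A variety of monadic algebras is \emph{non-minimal} if it is not contained in ${\sf V}(\two)$. For a tuple $\bar m=(m_1,\ldots,m_k)$ we put $a\wedge\bar m=(a\wedge m_1,\ldots,a\wedge m_k)$.

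For terms $p(\bar x)$ and $q(\bar x)$, the \emph{rule} $p/q$ is the quasi-identity
\[
(\forall\bar x)\,[p(\bar x)\approx1\to q(\bar x)\approx1].
\]
Every quasi-identity can be put in this form, because a conjunction of equations $s_i\approx t_i$ is equivalent to $\bigwedge_i(s_i\leftrightarrow t_i)\approx1$.

Let $\V$ be a variety and $\Fr$ its free algebra of denumerable rank. A \emph{$\V$-unifier} of $p$ is a tuple of terms $\bar t$ with $\V\models p(\bar t)\approx1$. The rule $p/q$ is \emph{$\V$-admissible} if every $\V$-unifier of $p$ is a $\V$-unifier of $q$, that is, if the rule holds in $\Fr$. It is \emph{$\V$-active} if, in addition, $p$ has a $\V$-unifier. The variety is SC if it satisfies all $\V$-admissible rules, and ASC if it satisfies all $\V$-active ones.

A \emph{unifier} for a $\V$-finitely presented algebra is a homomorphism $u$ from it into $\Fr$. It is \emph{most general} if every unifier equals $g\circ u$ for some endomorphism $g$ of $\Fr$. The variety has \emph{unitary unification} if each finitely presented algebra with a unifier has a most general one. It has \emph{projective unification} if each such algebra is a retract of $\Fr$. The second property implies the first.

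We need three standard facts.

\begin{fact}\label{fact:cong}
If $a$ is open, then $\theta_a=\{(m,m')\mid a\wedge m=a\wedge m'\}$ is a congruence.
\end{fact}

\begin{proof}
It is a Boolean congruence. Moreover, $\Diamond(\neg a\wedge m)\leq\Diamond\neg a=\neg a$, and hence $a\wedge\Diamond m=a\wedge\Diamond(a\wedge m)$.
\end{proof}

\begin{fact}\label{fact:ded}
A variety of closure algebras satisfies $p/q$ if and only if it satisfies the identity $\Box p\leq q$. Hence a rule true in two varieties is true in their join.
\end{fact}

\begin{proof}
The identity clearly implies the rule. Conversely, let $a=\Box p(\bar m)$. Modulo $\theta_a$ we have $p(\bar m)\equiv1$. The rule gives $q(\bar m)\equiv1$, which means $a\leq q(\bar m)$.
\end{proof}

\begin{fact}\label{fact:si}
In a subdirectly irreducible monadic algebra, $0$ and $1$ are the only open elements, and hence the only closed ones.
\end{fact}

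\begin{proof}
If $a\notin\{0,1\}$ is open, then so is $\neg a$. The congruences $\theta_a$ and $\theta_{\neg a}$ differ from the equality relation, while their intersection does not.
\end{proof}

By Birkhoff's subdirect representation theorem, a rule or an identity holds in a variety $\W$ once it holds in the class $\W_{SI}$ of its subdirectly irreducible members.

\section{Join of an ASC variety and a variety of monadic algebras}\label{sec:join}

\begin{theorem}\label{thm:join}
Let $\U$ be an ASC variety of closure algebras and $\W$ a variety of monadic algebras. Then $\V=\U\vee\W$ is ASC.
\end{theorem}

\begin{proof}
We may suppose that $\V$ is nontrivial. Let $p/q$ be $\V$-active. Evaluating a unifier of $p$ in $\two$ gives a tuple $\bar\varepsilon$ of zeros and ones with $p(\bar\varepsilon)=1$. Whenever $\varepsilon_i=1$, replace $x_i$ by $\neg x_i$ in both $p$ and $q$. This affects neither the admissibility nor the truth of the rule. Thus we may assume that $p(\bar0)=1$ in $\two$, and so in every closure algebra.

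\begin{claim}
Let $d$ be a term, $\bar t$ a tuple of terms, and $e=\Box(d\wedge p(\bar t))$. If $\U\models e\approx1$ or $\U\models e\approx0$, then $\V\models q(e\wedge\bar t)\approx1$.
\end{claim}

\begin{proof}
Take any assignment in an algebra from $\U\cup\W_{SI}$. By the assumption or by Fact~\ref{fact:si}, the value of $e$ is $0$ or $1$. In the first case $p(e\wedge\bar t)=p(\bar0)=1$. In the second case $p(e\wedge\bar t)=p(\bar t)\geq e=1$. Since $\U\cup\W_{SI}$ generates $\V$, the tuple $e\wedge\bar t$ is a $\V$-unifier of $p$, and hence of $q$.
\end{proof}

\noindent{\it The rule holds in $\U$.} Let $\bar t$ be a $\U$-unifier of $p$ and take $d=1$. Then $\U\models e\approx1$, so the Claim gives $\U\models q(\bar t)\approx1$. Thus $p/q$ is $\U$-admissible. Its premise has the unifier $\bar0$ and $\U$ is ASC, so $\U$ satisfies $p/q$.

\smallskip
\noindent{\it The rule holds in $\W$.} It remains to consider algebras $\Sa\in\W_{SI}$ outside $\U$. Some identity of $\U$ fails in $\Sa$. Write it as $f(\bar z)\approx0$, with $\bar z$ disjoint from $\bar x$, and choose $\bar b$ in $\Sa$ with $f(\bar b)\neq0$. Then $\Diamond f(\bar b)=1$ by Fact~\ref{fact:si}. Take $d=\Diamond f(\bar z)$ and $\bar t=\bar x$. Then $\U\models e\approx0$, so the Claim gives $\Sa\models q(e\wedge\bar x)\approx1$. If $p(\bar a)=1$ in $\Sa$, then $e$ has the value $1$ at $\bar x=\bar a$, $\bar z=\bar b$. Therefore $q(\bar a)=1$.

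\smallskip
By Fact~\ref{fact:ded}, the rule holds in $\V$.
\end{proof}

\section{Unifiers for the square of the fork}\label{sec:fork}

The \emph{fork algebra} $\K$ is the closure algebra with three atoms $a,b,c$ and
\[
\Diamond a=a\vee c,\qquad\Diamond b=b\vee c,\qquad\Diamond c=c.
\]
It is denoted by ${\sf B}(\two^2\oplus\one)$ in \cite{DS}. Its atoms $a$ and $b$ are disjoint and open, and $\Diamond a\wedge\Diamond b=c\neq0$. Moreover, $\K/\theta_a\cong\two$.

\begin{lemma}\label{lem:clopen}
Let $\M$ be a closure algebra and $t(\bar x)$ a term which takes only clopen values in $\M$, with $t(\bar0)=0$. Let $a,b$ be disjoint open elements of $\M$. If $a\leq t(\bar m)$ for some $\bar m$ in $\M$, then $\Diamond a\wedge\Diamond b=0$.
\end{lemma}

\begin{proof}
Put $s=t(a\wedge\bar m)$. The tuple $a\wedge\bar m$ is congruent to $\bar m$ modulo $\theta_a$ and to $\bar0$ modulo $\theta_b$. Hence $a\wedge s=a\wedge t(\bar m)=a$ and $b\wedge s=b\wedge t(\bar0)=0$. Since $s$ and $\neg s$ are closed, $\Diamond a\leq s$ and $\Diamond b\leq\neg s$.
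\end{proof}

\begin{theorem}\label{thm:fork}
Let $\V$ be any variety of closure algebras containing $\K$. Then $\K^2$ is $\V$-finitely presented and has a unifier, but none of its unifiers is injective or most general.
\end{theorem}

\begin{proof}
The finite algebra $\K^2$ is presented by its operation tables. The two projections, followed by $\K\to\K/\theta_a\cong\two\leq\Fr$, are unifiers $v_1,v_2$ with $v_1(1,0)=1$ and $v_2(0,1)=1$.

Let $u\colon\K^2\to\Fr$ be any unifier. Write $u(1,0)=t(\bar x)$, where $\bar x$ are free generators. This element is clopen, so $t$ takes only clopen values throughout $\V$. We have $u(0,1)=\neg t(\bar x)$ and $t(\bar0)\in\{0,1\}$. By the symmetry of the two factors we may assume that $t(\bar0)=0$.

The elements $u(a,0)$ and $u(b,0)$ are disjoint and open, and $u(a,0)\leq t(\bar x)$. Lemma~\ref{lem:clopen}, applied in $\Fr$, gives
\[
u(c,0)=\Diamond u(a,0)\wedge\Diamond u(b,0)=0.
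\]
So $u$ is not injective.

Suppose that $v_1=g\circ u$ for an endomorphism $g$ of $\Fr$. Then $t(g(\bar x))=v_1(1,0)=1$. Applying any homomorphism $\Fr\to\K$, we get $\bar m$ in $\K$ with $t(\bar m)=1$. Lemma~\ref{lem:clopen}, now applied in $\K$, gives $c=0$, which is false. So $u$ is not most general.
\end{proof}

\section{Examples: modal companions of Levin and Medvedev varieties}\label{sec:examples}

For $n\geq1$ let $L_n$ be the set of nonempty subsets of $\{1,\ldots,n\}$, ordered by reverse inclusion. The Heyting algebra of upsets of $L_n$ generates the Levin variety $\V_{Lev_n}$. All these algebras together generate the Medvedev variety $\V_{Med}$. Let $\M_n$ be the closure algebra of all subsets of $L_n$, with
\[
\Diamond X=\{I\in L_n\mid J\subseteq I\text{ for some }J\in X\}.
\]
It is the free Boolean extension of the algebra of upsets. If a class of Heyting algebras generates a variety $\mathcal Y$, then the free Boolean extensions of its members generate the least modal companion $\sigma(\mathcal Y)$ of $\mathcal Y$; see \cite{Blo76} or \cite[Section 9.6]{CZ97}. Thus the examples of \cite{DS} are
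\[
\sigma(\V_{Lev_n})={\sf V}(\M_n)\quad(n\geq2),\qquad\sigma(\V_{Med})={\sf V}(\M_n\mid n\geq1).
\]
For $R\in L_n$ the nonempty subsets of $R$ form an open element of $\M_n$, and the corresponding quotient is isomorphic to $\M_{|R|}$. Since $\M_2\cong\K$, all these varieties contain $\K$.

\begin{proposition}\label{prop:medvedev}
Every variety $\U$ generated by some of the algebras $\M_n$ is SC.
\end{proposition}

\begin{proof}
Let $p/q$ fail in $\U$. We show that it is not $\U$-admissible. By Fact~\ref{fact:ded}, under some assignment in one of the generators, a point $R$ lies in $\Box p$ but not in $q$. Passing to the quotient determined by $R$, we obtain $\M_n\in\U$ and $X_1,\ldots,X_k$ in $\M_n$ with $p(\bar X)=1\neq q(\bar X)$.

Put $d_i=y_i\wedge\bigwedge_{j<i}\neg y_j$ for $i<n$, and $d_n=\bigwedge_{j<n}\neg y_j$. These terms are pairwise disjoint and their join is $1$. For $X\subseteq L_n$ let
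\[
t_X=\bigvee_{J\in X}\Bigl(\bigwedge_{i\in J}\Diamond\Box d_i\;\wedge\bigwedge_{i\leq n,\ i\notin J}\neg\Diamond\Box d_i\Bigr),
\]
and let $\bar t=(t_{X_1},\ldots,t_{X_k})$.

Take an assignment of $\bar y$ in any $\M_m$. For $j\leq m$ let $g(j)$ be the unique $i$ such that the point $\{j\}$ lies in $d_i$. A point $I$ lies in $\Diamond\Box d_i$ exactly when $\{j\}$ lies in $d_i$ for some $j\in I$, that is, when $i\in g[I]$. So the value of $t_X$ is
\[
g^*(X)=\{I\in L_m\mid g[I]\in X\}.
\]
The map $g^*\colon\M_n\to\M_m$ preserves the Boolean operations. It also preserves $\Diamond$, because the nonempty subsets of $g[I]$ are precisely the images of the nonempty subsets of $I$. Hence $p(\bar t)$ has the value $g^*(p(\bar X))=1$, and $\bar t$ is a $\U$-unifier of $p$.

For $m=n$ and $y_i=\{\{i\}\}$ the map $g$ is the identity. Then $q(\bar t)$ has the value $q(\bar X)\neq1$, so $\bar t$ is not a $\U$-unifier of $q$.
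\end{proof}

\section{ASC without projective unification}

For SC varieties $\U$ the following is \cite[Theorem 8.11]{DS}.

\begin{theorem}\label{thm:main}
Let $\U$ be an ASC variety of closure algebras containing $\K={\sf B}(\two^2\oplus\one)$. In particular, $\U$ may be $\sigma(\V_{Med})$ or $\sigma(\V_{Lev_n})$ with $n\geq2$. Let $\W$ be a non-minimal variety of monadic algebras and $\V=\U\vee\W$. Then
\begin{enumerate}
\item $\V$ is ASC but not SC;
\item some $\V$-finitely presented unifiable algebra does not embed into $\Fr$;
\item $\V$ has neither unitary nor projective unification.
\end{enumerate}
\end{theorem}

\begin{proof}
The listed varieties satisfy the hypothesis by Section~\ref{sec:examples}.

\noindent(1) Theorem~\ref{thm:join} shows that $\V$ is ASC. The premise of the rule $\Diamond x\wedge\Diamond\neg x\,/\,0$ is never $1$ in $\two$. So it has no $\V$-unifier, and the rule is $\V$-admissible. As $\W$ is non-minimal, some $\Sa\in\W_{SI}$ has an element $s\notin\{0,1\}$. By Fact~\ref{fact:si}, $\Diamond s=\Diamond\neg s=1$. Thus the rule fails in $\Sa$, and $\V$ is not SC.

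\noindent(2), (3) By Theorem~\ref{thm:fork}, the algebra $\K^2$ witnesses both statements.
\end{proof}

For a fixed $\W$ the varieties $\sigma(\V_{Lev_n})\vee\W$, $n\geq2$, are pairwise distinct, so the family is infinite. Indeed, the standard identity expressing depth at most $n$ \cite[Chapter 3]{CZ97} holds in $\M_n$ and in all monadic algebras, and fails in $\M_m$ for $m>n$.

\section{Appendix}

The general characterization of ASC in \cite[Theorem 3.1]{DS} was not used above. For completeness we record a proof of it which rearranges the original one and avoids direct limits. Here $\Q$ is a quasivariety in any language, $\Fr$ is its free algebra of denumerable rank, and ${\sf Q}(\Fr)$ is the quasivariety generated by $\Fr$. A quasi-identity $\varphi\to\psi$ is active if it holds in $\Fr$ and $\varphi$ is satisfiable in $\Fr$.

\begin{theorem}
The following are equivalent:
\begin{enumerate}
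\item $\Q$ is ASC, that is, it satisfies all active quasi-identities;
\item $\A\times\Fr\in{\sf Q}(\Fr)$ for all $\A\in\Q$;
\item $\Sa\times\Fr\in{\sf Q}(\Fr)$ for all $\Q$-subdirectly irreducible $\Sa$;
\item each $\A\in\Q$ with a homomorphism into $\Fr$ lies in ${\sf Q}(\Fr)$;
\item each $\Q$-finitely presented algebra with a homomorphism into $\Fr$ lies in ${\sf Q}(\Fr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (4)$\Rightarrow$(2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are immediate.

\noindent(1)$\Rightarrow$(4) Let $h\colon\A\to\Fr$ and let $\varphi\to\psi$ hold in $\Fr$. If $\A\models\varphi(\bar a)$, then $\Fr\models\varphi(h(\bar a))$. So the quasi-identity is active, and $\A\models\psi(\bar a)$ by (1).

\noindent(3)$\Rightarrow$(1) Let $\varphi\to\psi$ be active, with $\Fr\models\varphi(\bar t)$. If $\Sa$ is $\Q$-subdirectly irreducible and $\Sa\models\varphi(\bar a)$, then the pairs $(a_i,t_i)$ satisfy $\varphi$, and hence $\psi$, in $\Sa\times\Fr$. Thus $\Sa\models\psi(\bar a)$. Such algebras $\Sa$ generate $\Q$ \cite[Theorem 3.1.1]{Gor98}.

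\noindent(5)$\Rightarrow$(1) If $\varphi\to\psi$ is active, the algebra presented by $\varphi$ maps into $\Fr$. By (5) its generators satisfy $\psi$, which means that $\varphi\to\psi$ holds in $\Q$.
\end{proof}

\end{document}
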